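\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\Gamma_{\langle\alpha\rangle}}
\newcommand{\Gb}{\Gamma_{\langle\alpha'\rangle}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}

\title{Brauer classes on K3 surfaces and transvections modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an odd prime $p$, McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado classified and counted the index $p$ sublattices of the transcendental lattice $T_S$ of a complex projective K3 surface of Picard rank one. We give a short, elementary proof of their theorem that makes no use of Nikulin's uniqueness theorem. Two explicit moves bring every $p$-torsion Brauer class to a normal form, and the resulting lattices are told apart by their reductions modulo $p$. The proof also shows that isomorphic sublattices of index $p$ differ by an isometry of $T_S$.
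\end{abstract}

\section{Introduction}

Let $S$ be a complex projective K3 surface whose N\'eron-Severi group is generated by a class $h$ with $h^2=2d$, and let $T_S=h^\perp\subset \mathrm{H}^2(S,\Z)$ be its \defi{transcendental lattice}. There is an isomorphism $\Br(S)\cong\Hom(T_S,\Q/\Z)$ (see Section~18.1 of~\cite{huybrechts}). For a prime $p$, taking kernels therefore matches the subgroups $\langle\alpha\rangle\subset\Br(S)$ of order $p$ with the sublattices $\Ga\subset T_S$ of index $p$.

Van Geemen~\cite{vangeemen} studied these sublattices for $p=2$. For odd $p$ they were classified by McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado in Theorem~9 of~\cite{mstv}: there are three isomorphism classes if $p\nmid d$ and four if $p\mid d$, each with an explicit discriminant group and an explicit number of members. Their proof, which is the only one we know of, rests on Nikulin's uniqueness theorem for indefinite lattices (Corollary~1.13.3 of~\cite{nikulin}). They compute the discriminant forms of a two-parameter family of lattices and compare them case by case, using Hensel's lemma, the Chinese remainder theorem and the automorphisms of $\Z/p^e\Z\oplus\Z/p^2\Z$. Later, Brakkee (Section~2.2 of~\cite{brakkee}) applied Eichler's criterion to Brauer classes of any order. She obtained a two-parameter family of representatives and an upper bound for the number of orbits, and again turned to Nikulin's theorem to identify kernels. Galluzzi and van Geemen (Section~1 of~\cite{gvg}) restated the classification in terms of B-fields.

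The purpose of this paper is to reprove the classification in full; it appears below as Theorem~\ref{thm: main}. We do not revisit the geometric and arithmetic parts of~\cite{mstv}. Two observations replace the comparison of discriminant forms.

\medskip
\noindent{\bf Isomorphisms come from transvections.}
We attach to a Brauer class a single invariant $c\in\F_p\cup\{\infty\}$, and move the class by isometries of $T_S$ until its kernel depends on $c$ alone (Proposition~\ref{prp: normal form}). The isometries are Eichler's transvections~\cite{eichler} and one reflection, and our use of two hyperbolic planes is modeled on the standard proof of Eichler's criterion (Proposition~3.3 of~\cite{ghs}). The criterion itself is not needed. Since a $p$-torsion class takes values in a field, each step only requires solving a linear equation, and primes other than $p$ never appear.

\medskip
\noindent{\bf Reduction modulo $p$ separates the classes.}
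The rank and the determinant of the nondegenerate part of $\Ga/p\Ga$ already distinguish all the cases (Proposition~\ref{prp: classes}), however large the power of $p$ dividing $d$.

\medskip
The discriminant groups are then read off from a $2\times2$ matrix, and the counts from a split quadric. Besides the standard descriptions of $\Br(S)$ and $T_S$, which are needed to state the theorem, the only result we quote is that a nondegenerate quadratic form over $\F_p$, $p$ odd, is determined by its dimension and its determinant modulo squares (Section~IV.1.7 of~\cite{serre}).

\section{Lattices modulo $p$}

\subsection{Set-up}
\label{ss: set-up}

Throughout, $p$ is an odd prime and $\chi$ is the Legendre symbol modulo $p$, with $\chi(0)=0$. For an even lattice $\Gamma$, we write $d(\Gamma)=\Gamma^*/\Gamma$ for the \defi{discriminant group}, and $q(u)=u^2\in\Q/2\Z$ for the \defi{discriminant form} on it. Let $U$ be the hyperbolic plane. By Example~14.1.11 of~\cite{huybrechts}, there is an orthogonal decomposition
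\[
T:=T_S=\Z v\oplus\Lambda',\qquad v^2=-2d,\qquad
\Lambda'=U\oplus\Lambda'',\qquad \Lambda''=U\oplus E_8(-1)^2 .
\]
Let $e,f$ be a basis of the first copy of $U$ with $e^2=f^2=0$ and $(e,f)=1$, and let $e',f'$ be such a basis of the second. Put $N=\Z v\oplus\Lambda''$, so that $T=U\oplus N$.

We identify $\Br(S)[p]$ with $\Hom(T,\F_p)$ and set $\Ga=\ker\alpha$. For $w\in T$, let $\phi_w$ be the homomorphism $(w,\cdot\,)\bmod p$. As $\Lambda'$ is unimodular, a class $\alpha$ amounts to a pair $(i_\alpha,\lambda_\alpha)\in\F_p\times\Lambda'/p\Lambda'$, where $i_\alpha=\alpha(v)$ and $\alpha=\phi_{\lambda_\alpha}$ on $\Lambda'$. Following~\cite{mstv}, we put $c_\alpha=-\lambda_\alpha^2/2\in\F_p$.

The number $c_\alpha$ depends in general on the decomposition of $T$, so we work instead with
\[
c(\alpha)=
\begin{cases}
-w^2/2\in\F_p & \text{if $\alpha=\phi_w$ for some $w\in T$,}\\
\infty & \text{if there is no such $w$.}
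\end{cases}
\]
This is well defined: if $\phi_w=\phi_{w'}$, then $w^2\equiv(w,w')\equiv w'^2 \bmod p$. (The vector $w/p$ is a B-field for $\alpha$ orthogonal to $h$. Such representatives, and the square of a B-field as an invariant, are discussed in Section~1 of~\cite{gvg}.) Since $\phi_w\circ g=\phi_{g^{-1}w}$, we have $c(\alpha\circ g)=c(\alpha)$ for every $g\in O(T)$. Moreover $c(k\alpha)=k^2c(\alpha)$ for $k\in\F_p^\times$, with the convention $k^2\infty=\infty$. For $\alpha\ne0$, we call $c(\alpha)$, taken up to multiplication by nonzero squares, the \defi{type} of $\Ga$.

For $k\in\Z$ and $\lambda\in\Lambda'$, we have $\alpha=\phi_{kv+\lambda}$ exactly when $-2dk\equiv i_\alpha$ and $\lambda\equiv\lambda_\alpha$ modulo $p$. Hence
\begin{equation}
\label{eq: c}
c(\alpha)=
\begin{cases}
c_\alpha+i_\alpha^2/(4d) & \text{if } p\nmid d,\\
c_\alpha & \text{if } p\mid d \text{ and } i_\alpha=0,\\
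\infty & \text{if } p\mid d \text{ and } i_\alpha\ne0.
\end{cases}
\end{equation}

\subsection{Normal forms for $p$-torsion Brauer classes}

For $c\in\F_p$, represented by any integer, let $B_c\subset U$ be the sublattice with basis $f+ce$, $pe$. Its Gram matrix is $\left(\begin{smallmatrix}2c&p\\p&0\end{smallmatrix}\right)$. Our models are the following sublattices of $T$, which also occur in Sections~2.2 and~2.6 of~\cite{mstv}:
\[
\Gamma_c=B_c\oplus N,\qquad \Gamma_\infty=\Z\, pv\oplus\Lambda' .
\]

\begin{prp}
\label{prp: normal form}
For every nonzero $\alpha\in\Hom(T,\F_p)$, some isometry of $T$ carries $\Ga$ onto $\Gamma_{c(\alpha)}$.
\end{prp}

\begin{proof}
Let $s\in O(T)$ exchange $e$ and $f$ and fix $N$. For $a\in N$, the \defi{transvection}
\[
t_a\colon\quad e\mapsto e,\qquad f\mapsto f+a-\tfrac{a^2}{2}e,\qquad n\mapsto n-(a,n)e\quad(n\in N)
\]
preserves the bilinear form and has inverse $t_{-a}$, so it also lies in $O(T)$. Write $\alpha$ as the triple $(x,y,\beta)=(\alpha(e),\alpha(f),\alpha|_N)$. Then
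\[
\alpha\circ s=(y,x,\beta),\qquad
\alpha\circ t_a=\bigl(x,\ y+\beta(a)-\tfrac{a^2}{2}x,\ \beta-x\phi_a\bigr).
\]
These two moves preserve $c(\alpha)$ and change $\ker\alpha$ by an isometry of $T$, so we may apply them freely.

We first arrange that $x=1$. We may assume that $\beta\ne0$: otherwise $x\ne0$, after applying $s$ if necessary, and $t_{e'}$ makes $\beta$ nonzero. The lattice $N$ is spanned by isotropic vectors, namely $e'$, $f'$ and the vectors $n+e'-\frac{n^2}{2}f'$ with $n\in N$ orthogonal to $e'$ and $f'$. So $\beta$ is nonzero on one of them, and a suitable multiple $a$ of that vector has $a^2=0$ and $\beta(a)=1-y$. Applying $t_a$ and then $s$ gives $x=1$.

\smallskip\noindent
{\bf Case 1:} $c:=c(\alpha)\ne\infty$. Then $\beta=\phi_a$ for some $a\in N$, and $t_a$ brings $\alpha$ to the form $(1,y,0)=\phi_{f+ye}$. The invariant of this class is $-y$, so $y=-c$, and its kernel is $\Gamma_c$.

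\smallskip\noindent
{\bf Case 2:} $c(\alpha)=\infty$. Since $\Lambda''$ is unimodular, a move $t_a$ with $a\in\Lambda''$ makes $\beta$ vanish on $\Lambda''$. By~\eqref{eq: c}, we have $p\mid d$ and $\beta(v)\ne0$. Because $p\mid d$, the move $t_{kv}$ is simply
\[
(x,y,\beta)\mapsto(x,\ y+k\beta(v),\ \beta).
\]
Use it to make $y=0$, apply $s$, and use it once more to reach $x=y=0$. Now $\alpha$ vanishes on $\Lambda'$, so its kernel is $\Gamma_\infty$.
\end{proof}

\subsection{Isomorphism classes and discriminant groups}

\begin{prp}
\label{prp: classes}
Sublattices of index $p$ in $T$ of the same type differ by an isometry of $T$. Sublattices of different types are not isomorphic.
\end{prp}

\begin{proof}
If $\Ga$ and $\Gb$ have the same type, rescale $\alpha'$ so that $c(\alpha')=c(\alpha)$, and apply Proposition~\ref{prp: normal form} to both.

For a lattice $L$, let $\overline{L}$ be the quotient of $L/pL$ by the radical of its bilinear form. This is a nondegenerate quadratic space over $\F_p$ that depends only on the isomorphism class of $L$. Reducing the Gram matrices of the models, we find
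\[
\overline{\Gamma}_0\cong\overline{N},\qquad
\overline{\Gamma}_c\cong\langle 2c\rangle\oplus\overline{N}\quad(c\in\F_p^\times),\qquad
\overline{\Gamma}_\infty\cong\overline{U}\oplus\overline{N}.
\]
For the last formula, recall that type $\infty$ occurs only when $p\mid d$, in which case $\overline{N}=\overline{\Lambda''}$. The dimension separates these three cases, and in the middle case the determinant recovers $c$ modulo squares.
\end{proof}

\begin{lem}
\label{lem: disc}
For $c\in\F_p^\times$ we have
\[
d(\Gamma_c)\cong\Z/2d\Z\oplus\Z/p^2\Z,\quad
d(\Gamma_0)\cong\Z/2d\Z\oplus(\Z/p\Z)^2,\quad
d(\Gamma_\infty)\cong\Z/2dp^2\Z .
\]
If $p\nmid d$, then $d(\Gamma_c)$ is cyclic, and $\chi\bigl(-2dp^2q(u)\bigr)=\chi(dc)$ for every generator $u$.
\end{lem}

\begin{proof}
Unimodular summands do not contribute to a discriminant group. The Gram matrix of $B_c$ has determinant $-p^2$ and coprime entries, so $d(B_c)\cong\Z/p^2\Z$. The Gram matrix of $B_0$ is $p$ times that of $U$, so $d(B_0)\cong(\Z/p\Z)^2$. This gives the three groups.

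Suppose that $p\nmid d$. Then $d(\Gamma_c)$ is cyclic of order $2dp^2$, and $-2dp^2q(u)$ is an integer, well defined modulo $4dp^2$. The vector $z=v/(2d)+(f-ce)/p$ lies in $\Gamma_c^*$, so its class is $ku$ for some $k\in\Z$. Therefore
\[
k^2\bigl(-2dp^2q(u)\bigr)\equiv-2dp^2z^2=p^2+4dc\equiv 4dc\not\equiv0 \pmod p,
\]
and the last assertion follows.
\end{proof}

\subsection{Counting sublattices of each type}

\begin{prp}
\label{prp: counts}
Let $c\in\F_p^\times$.
\begin{enumerate}
\item[(i)] If $p\nmid d$, there are $\frac12p^{10}\bigl(p^{10}+\chi(dc)\bigr)$ sublattices of type $c$, and $\frac{p^{20}-1}{p-1}$ of type $0$.
\item[(ii)] If $p\mid d$, there are $\frac12p^9(p^{10}-1)$ sublattices of type $c$, there are $\frac{(p^9+1)(p^{10}-1)}{p-1}$ of type $0$, and there are $p^{20}$ of type $\infty$.
\end{enumerate}
\end{prp}

\begin{proof}
We start from a classical count (compare Lemma~5 of~\cite{mstv}). The lattices $\Lambda'(-1)$ and $U^{10}$ both have rank $20$ and determinant $1$, so the form $-\lambda^2/2$ on $\Lambda'/p\Lambda'$ is equivalent to $x_1y_1+\dots+x_{10}y_{10}$. Fix $t\in\F_p$. The equation $\sum x_jy_j=t$ has $p^9$ solutions $y$ for each $x\ne0$. In all it has $A:=p^9(p^{10}-1)$ solutions if $t\ne0$, and $A+p^{10}$ if $t=0$.

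Let $n(t)$ be the number of $\alpha\in\Hom(T,\F_p)$ with $c(\alpha)=t$, allowing $\alpha=0$. If $p\mid d$, then~\eqref{eq: c} gives $n(c)=A$ and $n(0)=A+p^{10}$. If $p\nmid d$, then summing over the $p$ values of $i_\alpha$ in~\eqref{eq: c} gives
\[
n(t)=pA+p^{10}\cdot\#\{i\in\F_p : i^2=4dt\}=p^{20}+\chi(dt)\,p^{10}.
\]
A sublattice of type $c$ is the kernel of exactly two classes with invariant $c$, and one of type $0$ is the kernel of $p-1$ nonzero classes with invariant $0$. So these types have $n(c)/2$ and $(n(0)-1)/(p-1)$ members, which are the stated numbers. Finally, when $p\mid d$, the sublattices of type $\infty$ correspond bijectively to the $p^{20}$ classes with $i_\alpha=1$.
\end{proof}

\subsection{Summary}

Apart from its last sentence, the following is Theorem~9 of~\cite{mstv}.

\begin{thm}
\label{thm: main}
Suppose that $S$ is a complex projective K3 surface with $\NS(S)=\Z h$ and $h^2=2d$, and that $p$ is an odd prime. Consider the index $p$ sublattices $\Ga\subset T_S$, where $0\ne\alpha\in\Br(S)[p]$ is scaled so that $i_\alpha\in\{0,1\}$.
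\begin{enumerate}
\item For $p\nmid d$, they form exactly three isomorphism classes, given by the rows of Table~\ref{ta: 1}.
\item For $p\mid d$, they form exactly four isomorphism classes, given by the rows of Table~\ref{ta: 2}.
\end{enumerate}
In both cases, each isomorphism class is a single orbit of $O(T_S)$.
\end{thm}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
$d(\Ga)$ & $-2dp^2q(u)\bmod p$ & Number of sublattices\\
\hline
$\Z/2dp^2\Z=\langle u\rangle$ & nonzero square & $\frac12p^{10}(p^{10}+1)$\\
$\Z/2dp^2\Z=\langle u\rangle$ & nonsquare & $\frac12p^{10}(p^{10}-1)$\\
$\Z/2d\Z\oplus(\Z/p\Z)^2$ & & $(p^{20}-1)/(p-1)$
\end{tabular}
\caption{The isomorphism classes when $p\nmid d$.}
\label{ta: 1}
\end{table}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
$d(\Ga)$ & $i_\alpha$ & $c_\alpha$ & Number of sublattices\\
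\hline
$\Z/2d\Z\oplus\Z/p^2\Z$ & $0$ & nonzero square & $\frac12p^9(p^{10}-1)$\\
$\Z/2d\Z\oplus\Z/p^2\Z$ & $0$ & nonsquare & $\frac12p^9(p^{10}-1)$\\
$\Z/2d\Z\oplus(\Z/p\Z)^2$ & $0$ & $0$ & $(p^9+1)(p^{10}-1)/(p-1)$\\
$\Z/2dp^2\Z$ & $1$ & arbitrary & $p^{20}$
\end{tabular}
\caption{The isomorphism classes when $p\mid d$.}
\label{ta: 2}
\end{table}

\begin{proof}
By Proposition~\ref{prp: classes}, isomorphism classes, $O(T_S)$-orbits and types all give the same partition. By~\eqref{eq: c}, the types for $p\nmid d$ are given by $\chi(d\cdot c(\alpha))=1,-1,0$, and the types for $p\mid d$ are given by the two middle columns of Table~\ref{ta: 2}. Proposition~\ref{prp: normal form} and Lemma~\ref{lem: disc} supply the discriminant groups and the middle column of Table~\ref{ta: 1}. Proposition~\ref{prp: counts} supplies the counts, which show in particular that every row occurs.
\end{proof}

\begin{rmk}
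Let $\widetilde{O}(T)$ be the group of isometries acting trivially on $d(T)$, that is, those $g$ with $g(v)\equiv v\bmod 2dT$. In Section~2.2 of~\cite{brakkee}, Brakkee identifies its orbits on $\Hom(T,\F_p)\setminus\{0\}$ with the connected components of her moduli space of twisted K3 surfaces of degree $2d$ and order $p$, and bounds their number by $p\cdot\gcd(p,2d)$. The isometries $s$ and $t_a$ lie in $\widetilde{O}(T)$, and when $p\mid d$ this group preserves $i_\alpha$. By the proof of Proposition~\ref{prp: normal form}, there is thus one orbit for each value $c(\alpha)\in\F_p$ and, when $p\mid d$, one more for each value $i_\alpha\in\F_p^\times$. The number of components is therefore exactly $p$ if $p\nmid d$, and $2p-1$ if $p\mid d$.
\end{rmk}

\end{document}
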